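\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[hcentering,height=9in,width=6in]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Supp}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{A Quantum Paradox on the Pentagon and\\ the Topology of Strong Contextuality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum model is strongly contextual if no global assignment of outcomes agrees with what is possible in each of its contexts.
We ask which topologies of contexts allow this, and prove that the pentagon does:
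five sharp measurements on a finite-dimensional system, each commuting with its two neighbours, can be strongly contextual.
Five is the least possible number of measurements, and only the pentagon attains it.
We then answer the question for two large classes of scenarios.
A scenario without induced squares allows quantum strong contextuality iff its graph is not chordal, and one without triangles does iff some block of its graph is neither an edge nor $K_{2,n}$.
The paradoxes on cycles have no all-vs-nothing argument, and all their \v{C}ech obstructions vanish.
They come instead from a gluing principle that turns a linear spanning condition into an exact quantum model.
\end{abstract}

\section{Introduction}

The highest grade of contextuality is \emph{strong} contextuality \cite{AB11}, in which the locally possible outcomes fit into no global assignment at all.
It is the content of the GHZ paradox \cite{GHZ89,Mer90}, and it is what measurement-based computation needs in order to evaluate nonlinear functions with certainty \cite{Rau13}.
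Kishida \cite{Kis16} views such a resource as a specification that global logic refutes but that is locally consistent, and he gives a logic of local consistency that depends on the topology of contexts.
His models are the no-signalling ones.
To use a specification as a resource, one must also know whether a \emph{quantum} system can meet it.
The first question is then topological: on which complexes of contexts can a quantum system be strongly contextual?

For ordinary contextuality the corresponding question is settled.
Vorob'ev's theorem \cite{Vor62} answers it for no-signalling models, and Xu and Cabello \cite{XC19} show that sharp quantum measurements can be contextual iff their compatibility graph is not chordal.
For strong contextuality less is known, and what is known about the basic non-chordal graphs, the cycles, is negative.
Gisin, M\'ethot and Scarani \cite{GMS07} exclude the square, and more generally $K_{2,n}$, for any number of outcomes.
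It follows that Bell scenarios need six measurements, the number used by the GHZ paradox.
Santos and Amaral \cite{SA21} exclude every cycle when outcomes are binary.
The pentagon is known to support a violated inequality \cite{KCBS08} and a Hardy-type argument \cite{CBTB13}, but these do not amount to strong contextuality.
(The three-context paradox of \cite{Liu22} minimizes a different quantity, the number of contexts needed to cover its events.)

We show that the square is the exception among these cycles.
The pentagon carries a finite-dimensional strongly contextual quantum model (Theorem~\ref{thm:pentagon}), and hence so does every scenario with an induced cycle of length at least five.
The pentagon is the unique smallest such scenario (Theorem~\ref{thm:five}).
We obtain complete classifications for the scenarios without induced squares (Theorem~\ref{thm:squarefree}) and for those without triangles (Theorem~\ref{thm:trianglefree}).
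In the latter class, the graphs $K_{2,n}$ of \cite{GMS07} turn out to be the only cyclic blocks on which no paradox exists.
The paradoxes on cycles also lie beyond the algebraic and cohomological witnesses of \cite{AMB12,ABKLM15} (Theorem~\ref{thm:cohomology}).

Section~\ref{sec:models} defines quantum models and collects the topologies that have no paradox.
Section~\ref{sec:gluing} gives the gluing principle, and Section~\ref{sec:pentagon} applies it to the pentagon.
Section~\ref{sec:classification} derives the classifications.
All proofs are in the appendix.

\section{Quantum Models}\label{sec:models}

We first describe the no-signalling models that arise from quantum systems, and then the two reasons we need for which they must have a global section.

\subsection{Scenarios and Paradoxes}

A \emph{scenario} is a finite simplicial complex $\C$.
Its vertices are measurements, its faces are contexts, and its \emph{graph} is its $1$-skeleton.
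A graph is itself regarded as a scenario whose maximal contexts are its edges and isolated vertices.
All Hilbert spaces are complex and finite-dimensional.
A \emph{measurement} on such a space is a finite family of orthogonal projections that sum to $1$, and two measurements \emph{commute} if all their projections do.

\begin{definition}
A \emph{quantum model} on $\C$ consists of a Hilbert space, a vector $\psi\neq0$, and a measurement $(P^v_o)_{o\in O_v}$ for each vertex $v$, such that adjacent vertices have commuting measurements.
Its \emph{support} is the presheaf
\[
\Supp_U=\Bigl\{\,s\in\prod_{v\in U}O_v \Bigm| \prod_{v\in U}P^v_{s(v)}\,\psi\neq0\,\Bigr\},\qquad U\in\C .
\]
A \emph{global section} is an assignment $g\in\prod_vO_v$ with $g|_U\in\Supp_U$ for all $U\in\C$.
A \emph{paradox} is a quantum model with no global section, and $\C$ \emph{carries a paradox} if there is one on $\C$.
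\end{definition}

The outcome sets $O_v$ are finite but are not fixed in advance.
Mixed states add nothing, since they can be purified.
The support is a nonempty no-signalling model in the sense of \cite{Kis16}.
So a paradox is a quantum realization of a locally consistent specification $\Gamma$ for which global logic derives $\Gamma\vdash\bot$.

\begin{fact}\label{fact:monotone}
If a graph $H$ carries a paradox, so does every scenario whose graph has $H$ as an induced subgraph.
If the $n$-cycle carries a paradox, so does the $(n+1)$-cycle.
\end{fact}

\subsection{Topologies without Paradox}

A graph is \emph{chordal} if it has no induced cycle of length at least four.
The first reason for a global section is the classical one \cite{Vor62,XC19}.

\begin{fact}\label{fact:chordal}
A scenario with a chordal graph carries no paradox.
\end{fact}

The second reason is specifically quantum: it fails for the PR box.
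The next lemma extends the argument of \cite{GMS07} to the form we need.
A single vertex counts as a star.

\begin{lemma}\label{lem:hubs}
Suppose the graph of $\C$ has two non-adjacent vertices that are adjacent to all the others, and that the others induce a disjoint union of stars.
Then $\C$ carries no paradox.
If the graph is $K_{2,n}$, then in every quantum model each possible outcome of each single measurement extends to a global section.
\end{lemma}

\section{Gluing along an Interface}\label{sec:gluing}

We build paradoxes by cutting a scenario at two vertices.
Each side will force a relation on their outcomes, and the two relations will be disjoint.
The difficulty is that both sides must use exactly the same state.

\subsection{Enforcing a Relation}

An \emph{interface} is a Hilbert space $K$ with two measurements $(X_x)$ and $(Y_y)$, which need not commute.
Direct sums of interfaces with the same outcome sets, and tensor products of interfaces, are formed in the obvious way.
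On $K\otimes L$ we write $X_x$ for $X_x\otimes1$, and likewise for $Y_y$.

\begin{definition}
Let $R$ be a set of pairs $(x,y)$ of outcomes.
An operator $\sigma\geq0$ on $K$ \emph{enforces} $R$ if there are a vector $\psi\in K\otimes L$ with $\tr_L\psi\psi^*=\sigma$ and measurements $A$, $B$ on $K\otimes L$ such that
\begin{itemize}
\item consecutive members of the path $X,A,B,Y$ commute, and
\item if $X_xA_a\psi$, $A_aB_b\psi$ and $B_bY_y\psi$ are all nonzero, then $(x,y)\in R$.
\end{itemize}
\end{definition}

In the language of \cite{Kis16}, the conclusion $(x,y)\in R$ is drawn by global logic from the three contexts of the path.
It need not be a fact about any joint measurement of $X$ and $Y$.

\begin{fact}\label{fact:closure}
\begin{enumerate}
\item The operators that enforce $R$ form a convex cone.
\item If $\sigma$ enforces $R$ and $\sigma'$ enforces $R'$, then $\sigma\otimes\sigma'$ enforces $R\times R'$. Every positive operator enforces the full relation.
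\item If $\sigma$ enforces $R$, then every purification of $\sigma$ can serve as $\psi$, after enlarging $L$.
\end{enumerate}
\end{fact}

When $L$ is enlarged, any measurement already defined on $K\otimes L$, other than $X$ and $Y$, is given one new outcome on the added summand.
This preserves commutation and supports.

\subsection{From Linear Span to Positivity}

Repeating Hardy's experiment makes it succeed with probability close to $1$ (see e.g.\ \cite{Man14}), but a paradox needs probability exactly $1$.
The following lemma absorbs the remainder.
On the $m$-th tensor power of an interface, let $R^{\vee m}$ be the relation ``$(x_j,y_j)\in R$ for at least one $j$''.

\begin{lemma}[Absorption]\label{lem:absorb}
Suppose $\sigma_1,\dots,\sigma_k$ enforce $R$ and have a positive definite sum.
If $\rho$ is positive definite and is a real linear combination of the $\sigma_i$, then $\rho^{\otimes m}$ enforces $R^{\vee m}$ for all large $m$.
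\end{lemma}

The coefficients of the combination may be negative.
As a first application, consider the \emph{domino}, which consists of two squares sharing an edge.
Each square contributes Hardy models, and absorption makes their combination exact.

\begin{theorem}\label{thm:domino}
The domino carries a paradox.
\end{theorem}

\section{The Pentagon}\label{sec:pentagon}

The pentagon is the path $X,A,B,Y$ closed by a fifth measurement $Z$.
Here $X$ and $Y$ cannot be taken to commute, and $Z$ is much less flexible than a second path would be.
We reduce the problem to two spanning conditions, and then meet both.

\subsection{Two Spanning Conditions}

Throughout this section $X$ and $Y$ have outcomes in $\ZZ_{13}$.
Write $u\to v$ if $v-u\in\{0,1\}$, and put
\[
R=\{\,(x,y)\mid y-x\in\{0,1,2,3\}\,\},
\]
so that $x\to a\to b\to y$ implies $(x,y)\in R$.
Call a vector $\varphi\in K$ \emph{$R$-free} if, for every $(x,y)\in R$, either $X_x\varphi=0$ or $Y_y\varphi=0$.
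A measurement $Z$ that steers $K$ into $R$-free vectors forces $(x,y)\notin R$.

\begin{lemma}\label{lem:interface}
There is an interface $K\neq0$ such that the $R$-free vectors span $K$ and the operators enforcing $R$ span the Hermitian operators on $K$.
\end{lemma}

Together with absorption this gives the main result.

\begin{theorem}\label{thm:pentagon}
The pentagon carries a paradox.
Hence so does every scenario whose graph has an induced cycle of length at least five.
\end{theorem}

\subsection{Seeds}

To prove Lemma~\ref{lem:interface} we need a sufficient condition for enforcing $R$ that survives perturbation of the interface.
It will involve only the compressions of $X_xY_y$ to a fixed subspace.
A \emph{POVM} is a family of positive operators that sum to $1$.

\begin{definition}
A \emph{seed} consists of the following data.
\begin{itemize}
\item A Hilbert space $E=\bigoplus_{a,b\in\ZZ_{13}}E_{ab}$. We put $E_{a\cdot}=\bigoplus_bE_{ab}$ and $E_{\cdot b}=\bigoplus_aE_{ab}$.
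\item A vector $\eta=\sum\eta_{ab}$, with $\eta_{ab}\in E_{ab}$ nonzero exactly when $a\to b$. We put $\alpha_a=\sum_b\eta_{ab}$ and $\beta_b=\sum_a\eta_{ab}$.
\item POVMs $(P_x)$ and $(Q_y)$ on $E$ such that each $P_x$ preserves each $E_{a\cdot}$, each $Q_y$ preserves each $E_{\cdot b}$, and
\[
\ker P_x\supseteq\spn\{\alpha_a\mid x\not\to a\},\qquad
\ker Q_y\supseteq\spn\{\beta_b\mid b\not\to y\}.
\]
\end{itemize}
The seed is \emph{sharp} if all $P_x$ and $Q_y$ are projections, and \emph{soft} if all these inclusions are equalities.
A \emph{realization} of the seed in an interface $K$ is a linear map $J:E\to K\otimes L$ with
\[
J^*X_xY_yJ=P_xQ_y\qquad\text{for all }x,y.
\]
Its \emph{state} is the operator $\tr_L(J\eta)(J\eta)^*$ on $K$.
\end{definition}

Summing over $x$, over $y$, or over both shows that a realization satisfies $J^*Y_yJ=Q_y$, $J^*X_xJ=P_x$ and $J^*J=1$.

\begin{lemma}\label{lem:realize}
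The state of every realization of a seed enforces $R$.
\end{lemma}

Call a Hermitian operator $D$ on $K$ \emph{null} if $\tr(Dp)=0$ for every product $p$ of at most four of the projections $X_x$, $Y_y$, including the empty product.
The next two lemmas show that states of realizations span the Hermitian operators modulo the null ones, and also span the null ones.

\begin{lemma}\label{lem:enough}
There are finitely many soft seeds with the following property.
If they all have realizations in an interface $K$, with states $\sigma_1,\dots,\sigma_k$, then every Hermitian operator on $K$ is a real linear combination of the $\sigma_i$ plus a null operator.
\end{lemma}

\begin{lemma}\label{lem:stable}
For every soft seed there is an interface $K_0$ with the following property.
Let $K^\theta$ be a fixed space with measurements that depend continuously on a real parameter $\theta$, and suppose that $K_0$ is a direct summand of $K^0$.
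Then, for all small $\theta$, the seed has a realization in $K^\theta$, and every null operator on $K^\theta$ is a real linear combination of states of its realizations.
\end{lemma}

It remains to see that an arbitrarily small perturbation provides enough $R$-free vectors.

\begin{lemma}\label{lem:perturb}
For every interface $K_0$ there is a continuous family of interfaces $K^\theta$ such that $K_0$ is a direct summand of $K^0$, and the $R$-free vectors span $K^\theta$ whenever $0<\theta<\pi$.
\end{lemma}

\subsection{Paradoxes That Cohomology Does Not See}

Let $s\in\Supp_{U_0}$ be a section over a maximal context of a connected scenario.
Its \v{C}ech obstruction vanishes iff there is a family of integer combinations $r_U\in\ZZ[\Supp_U]$, one for each maximal context, whose marginals agree on overlaps and which has $r_{U_0}=s$ \cite{AMB12}.
These obstructions detect every paradox that has an \emph{all-vs-nothing} argument, that is, an inconsistent system of linear equations over a ring, each of which holds throughout the support of some context \cite{ABKLM15}.
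Car\`u \cite{Car17} found a strongly contextual model in which all the obstructions vanish.
His model lives on the square, so by Lemma~\ref{lem:hubs} it is not quantum.
On longer cycles, the same failure occurs for every quantum paradox.

\begin{theorem}\label{thm:cohomology}
In every quantum model on a cycle of length at least four, the \v{C}ech obstruction of every local section vanishes, and no labelling of outcomes by elements of a ring yields an all-vs-nothing argument.
In particular, this holds for the paradoxes on cycles given by Theorem~\ref{thm:pentagon}.
\end{theorem}

\section{Which Topologies Carry a Paradox}\label{sec:classification}

We now combine the constructions with the negative results of Section~\ref{sec:models}.

\subsection{Small Scenarios and Scenarios without Squares}

The following two theorems concern complexes of any dimension.

\begin{theorem}\label{thm:five}
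A scenario with at most five measurements carries a paradox iff it is the pentagon.
\end{theorem}

\begin{theorem}\label{thm:squarefree}
A scenario whose graph has no induced square carries a paradox iff its graph is not chordal.
\end{theorem}

So, in the absence of induced squares, the criterion of \cite{XC19} for quantum contextuality is also the criterion for its strongest form.
In logical terms, $\Gamma\vdash\bot$ always rules out quantum models of $\Gamma$ on such a scenario iff the graph is chordal.

\subsection{Scenarios without Triangles}

The triangle-free graphs include the cycles of length at least four and the question graphs of all two-player games.
To classify them we need one more ingredient, for the graph $K_{3,3}-e$ obtained by deleting an edge from $K_{3,3}$.
It is a Kochen--Specker configuration covered by four contexts, in the sense of \cite{Liu22}.
By Arkhipov's planarity theorem \cite{Ark12}, a single parity argument on four contexts cannot provide one.
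We use sixteen parity arguments, and let the first step of each measurement determine which of them it takes part in.

\begin{lemma}\label{lem:four}
There are four measurements on a nonzero Hilbert space such that, among any four projections taken one from each, some two are orthogonal.
Consequently $K_{3,3}-e$ and $K_{3,3}$ carry paradoxes.
\end{lemma}

Recall that a \emph{block} of a graph is a maximal $2$-connected subgraph or a bridge.

\begin{theorem}\label{thm:trianglefree}
For a triangle-free graph $G$ the following are equivalent.
\begin{enumerate}
\item $G$ carries a paradox.
\item Some block of $G$ is neither an edge nor a graph $K_{2,n}$.
\item $G$ has an induced cycle of length at least five, or an induced domino, $K_{3,3}-e$ or $K_{3,3}$.
\end{enumerate}
\end{theorem}

\section{Conclusion}

We have shown that five measurements suffice for quantum strong contextuality, and have determined the topologies that allow it among scenarios without induced squares and among scenarios without triangles.
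The main tool is Lemma~\ref{lem:absorb}, which replaces the search for an exact quantum model by a question about linear spans.

Three questions remain.
First, we do not classify all scenarios.
The cases left open have graphs that contain both an induced square and a triangle, and none of the graphs in Theorem~\ref{thm:trianglefree}(3); the triangular prism is an example.
Second, our pentagon is obtained by an existence proof, and we have no useful bound on its dimension or its number of outcomes.
Two outcomes are not enough \cite{SA21}, and a small example would be of experimental interest.
Third, Theorem~\ref{thm:cohomology} shows that a logic of quantum contextuality must cover paradoxes whose inconsistency is not linear, already on a single cycle.
It would be interesting to find rules that, added to the local inference of \cite{Kis16}, capture quantum realizability on cycles.

\appendix
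\section{Proofs}

\begin{proof}[Proof of Fact~\ref{fact:monotone}]
For the first claim, give every vertex outside $H$ the measurement with a single outcome.
For the second, replace one vertex by two adjacent vertices with the same measurement.
A global section must give these two the same outcome.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:chordal}]
We find an assignment such that, for every clique, the product of the chosen projections does not annihilate $\psi$.
A chordal graph has a vertex $v$ whose neighbours form a clique.
By induction, assign outcomes to the other vertices, and let $\Pi$ be the product of the projections chosen at the neighbours of $v$.
Since $\sum_oP^v_o\Pi\psi=\Pi\psi\neq0$, some term is nonzero.
Give $v$ that outcome.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hubs}]
Let $X$ and $Y$ be the measurements at the two special vertices, and let $\mathfrak A$ be the $*$-algebra they generate.
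If a projection $\Pi$ commutes with $\mathfrak A$, then $T\mapsto\ip{\psi}{\Pi T\psi}$ is a positive functional on $\mathfrak A$.
It therefore equals $T\mapsto\tr(\sigma_\Pi T)$ for a unique $\sigma_\Pi\in\mathfrak A$, which is positive and additive in $\Pi$.
Put $\rho=\sigma_1$.
Observe that
\begin{equation}\label{eq:hub}
X_x\sigma_\Pi Y_y\neq0\quad\text{implies}\quad \Pi X_x\psi\neq0\ \text{ and }\ \Pi Y_y\psi\neq0 .
\end{equation}
Choose $x,y$ with $X_x\rho Y_y\neq0$.
By additivity, the centre of each star has an outcome $\Pi$ with $X_x\sigma_\Pi Y_y\neq0$.
Each leaf of that star then has an outcome $\Pi'$ with $X_x\sigma_{\Pi\Pi'}Y_y\neq0$.
By \eqref{eq:hub}, these choices form a global section; indeed they are possible on every clique.

Now let the graph be $K_{2,n}$.
If $x$ is possible then $X_x\rho\neq0$, so we can start from $x$ and a suitable $y$; likewise for a possible $y$.
If $\Pi$ is a possible outcome at another vertex, then $0\neq\sigma_\Pi\leq\rho$, and
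\[
0<\tr(\sigma_\Pi\rho)=\sum_{x,y}\tr\bigl((Y_y\sigma_\Pi X_x)(X_x\rho Y_y)\bigr).
\]
So some $x,y$ have both $X_x\sigma_\Pi Y_y\neq0$ and $X_x\rho Y_y\neq0$.
Keep $\Pi$, and choose the remaining outcomes as before.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:closure}]
(1) Scaling is clear.
For a sum, take the direct sum of the two spaces $L$, of the two vectors, and of the measurements, keeping the two sets of outcomes disjoint.
If $A_aB_b\psi\neq0$, then $a$ and $b$ belong to the same summand.

(2) Take tensor products.
For the full relation, let $A$ and $B$ have one outcome each.

(3) Enlarge the purifying spaces to the same dimension.
The two purifications then differ by a unitary $1\otimes W$ \cite{HJW93}.
Conjugating $A$ and $B$ by it leaves $X$ and $Y$ unchanged.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Choose $\varepsilon>0$ such that $\delta=\varepsilon\sum_i\sigma_i\leq\rho$, and put $r=\rho-\delta$.
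Since $\delta$ is positive definite, $0\leq r\leq\lambda\rho$ for some $\lambda<1$.
Write $r=\sum_ic_i\sigma_i$ with real $c_i$.
Telescoping gives
\begin{align*}
\rho^{\otimes m}
&=r^{\otimes m}+\sum_{j=1}^m r^{\otimes(j-1)}\otimes\delta\otimes\rho^{\otimes(m-j)}\\
&=\sum_i\sigma_i\otimes\bigl(\varepsilon\rho^{\otimes(m-1)}+c_ir^{\otimes(m-1)}\bigr)
+\sum_{j=2}^m r^{\otimes(j-1)}\otimes\delta\otimes\rho^{\otimes(m-j)} .
\end{align*}
We have $0\leq r^{\otimes(m-1)}\leq\lambda^{m-1}\rho^{\otimes(m-1)}$.
So the operators in parentheses are positive once $|c_i|\lambda^{m-1}\leq\varepsilon$ for all $i$.
Every summand is then a tensor product of positive operators, one of which enforces $R$ on a single copy of $K$.
By Fact~\ref{fact:closure}, each summand enforces $R^{\vee m}$, and so does their sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domino}]
Let $K$ have an orthonormal basis $e_{xy}$ indexed by $\ZZ_4\times\ZZ_4$, and let $X$ and $Y$ read the two coordinates.
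Let $R_0=\{(x,y)\mid y-x\in\{0,1\}\}$, and let $R_1$ be its complement, which is $R_0$ with $y$ shifted by $2$.

We claim that the diagonal operators enforcing $R_0$ span all real diagonal operators.
For $(x,y)\in R_0$, the operator $e_{xy}e_{xy}^*$ enforces $R_0$ with trivial $A$ and $B$.
For $(x,y')\notin R_0$ there are $x'$ and $y$ such that $(x,y)$, $(x',y)$ and $(x',y')$ lie in $R_0$: take $x'=y=x+1$ if $y'=x+2$, and $x'=x-1$, $y=x$ if $y'=x-1$.
Hardy's model \cite{Har93} has binary measurements $X^H,A,B,Y^H$ on a space $H$, commuting around a square, such that
\[
X^H=1\ \Rightarrow\ A=1\ \Rightarrow\ B=1\ \Rightarrow\ Y^H=1
\]
hold with certainty, while $(X^H,Y^H)=(1,0)$ is possible.
Rename the outcomes $1,0$ of $X^H$ as $x,x'$, and those of $Y^H$ as $y,y'$.
The isometry $\varphi\mapsto\sum_{u,v}e_{uv}\otimes X^H_uY^H_v\varphi$ from $H$ to $K\otimes H$ intertwines $X^H,Y^H$ with $X,Y$.
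Transport $A$ and $B$ to its image, and give each a new outcome on the complement.
This shows that a diagonal operator supported on $\{x,x'\}\times\{y,y'\}$, with a nonzero entry at $(x,y')$, enforces $R_0$.
The claim follows, and by symmetry it holds for $R_1$ as well.

By Lemma~\ref{lem:absorb}, the identity on some $K^{\otimes m}$ enforces $R_0^{\vee m}$.
By Fact~\ref{fact:closure}(2), the diagonal operators enforcing $R_1^m$ span the real diagonal operators on $K^{\otimes m}$.
By Lemma~\ref{lem:absorb} again, the identity on some $(K^{\otimes m})^{\otimes m'}$ enforces the relation ``in some group of $m$ coordinates, all pairs lie in $R_1$''.
As a tensor power, it also enforces ``in every group, some pair lies in $R_0$''.
These relations are disjoint.
By Fact~\ref{fact:closure}(3) we can attach both paths to the same purification.
Since $X$ and $Y$ commute, the result is a paradox on the domino.
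\end{proof}

We prove the four lemmas on seeds before Lemma~\ref{lem:interface} and Theorem~\ref{thm:pentagon}, which depend on them.

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Identify $E$ with its image under the isometry $J$, and put
\[
F_a=\spn\{X_xe-P_xe\mid x\in\ZZ_{13},\ e\in E_{a\cdot}\},\qquad
G_b=\spn\{Y_ye-Q_ye\mid y\in\ZZ_{13},\ e\in E_{\cdot b}\}.
\]
These spaces are orthogonal to $E$, because $P_x$ and $Q_y$ are the compressions of $X_x$ and $Y_y$.
For $e,e'\in E$ we have
\begin{align*}
\ip{X_xe-P_xe}{X_{x'}e'-P_{x'}e'}&=\ip{e}{(\delta_{xx'}P_x-P_xP_{x'})e'},\\
\ip{X_xe-P_xe}{Y_ye'-Q_ye'}&=\ip{e}{(J^*X_xY_yJ-P_xQ_y)e'}=0 .
\end{align*}
The first expression vanishes when $e$ and $e'$ lie in different spaces $E_{a\cdot}$, and the same computation applies to $Y$.
So all the spaces $E_{ab}$, $F_a$ and $G_b$ are mutually orthogonal.

Let $A_a$ project onto $E_{a\cdot}\oplus F_a$ and $B_b$ onto $E_{\cdot b}\oplus G_b$.
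Complete each of $A$ and $B$ by one more projection, which annihilates $\eta$.
By the orthogonality just shown, $A$ and $B$ commute.
The space $E_{a\cdot}\oplus F_a$ equals $\sum_xX_xE_{a\cdot}$, so it is invariant under $X$.
Hence $A$ commutes with $X$, and likewise $B$ with $Y$.
Finally,
\[
\|X_xA_a\eta\|^2=\ip{\alpha_a}{P_x\alpha_a},\qquad A_aB_b\eta=\eta_{ab},\qquad
\|B_bY_y\eta\|^2=\ip{\beta_b}{Q_y\beta_b}.
\]
If all three are nonzero, then $x\to a\to b\to y$, so $(x,y)\in R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:enough}]
Represent $\ZZ_{13}$ by $0,\dots,12$.
Let $\mathcal W$ be the set of words of length at most four, including the empty word, that alternate between letters $\hat X_i$ and letters $\hat Y_j$, where $1\leq i,j\leq12$.
In an interface we read $\hat X_i$ as $\sum_{x\geq i}X_x$ and $\hat Y_j$ as $\sum_{y\geq j}Y_y$.
In a seed we read them in the same way with $P$ and $Q$.
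Every product of at most four of the $X_x$, $Y_y$ is a linear combination of these words.
So $D$ is null if $\tau(D)=(\tr Dw)_{w\in\mathcal W}$ is zero.
For Hermitian $D$, the vector $\tau(D)$ lies in the real space
\[
\mathbb T=\{\,c\in\CC^{\mathcal W}\mid c_{w^*}=\overline{c_w}\,\},
\]
where $w^*$ is the reversal of $w$.
The \emph{profile} of a seed is the vector $(\ip{\eta}{w\eta})_w\in\mathbb T$.

\emph{The profiles of sharp seeds span $\mathbb T$.}
The \emph{basic} seed has an orthonormal basis of vectors $e_{ab}\in E_{ab}$ for $a\to b$.
Its vector $\eta$ is their sum, and $e_{ab}$ lies in the ranges of $P_a$ and $Q_b$.

Given a word $w=w_1\cdots w_n$ with $n\geq1$, enlarge the basic seed by orthonormal vectors $k_0,\dots,k_n$, as follows.
\begin{itemize}
\item If $w_l=\hat X_i$, put $k_{l-1}+k_l$ in the range of $P_i$ and $k_{l-1}-k_l$ in the range of $P_{i-1}$. Give $k_{l-1}$ and $k_l$ the first index $a=i$.
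\item If $w_l=\hat Y_j$, put $k_{l-1}+k_l$ in the range of $Q_j$ and $k_{l-1}-k_l$ in the range of $Q_{j-1}$. Give $k_{l-1}$ and $k_l$ the second index $b=j-1$.
\end{itemize}
Since $w$ alternates, each of $k_1,\dots,k_{n-1}$ receives both indices exactly once, and we place it in $E_{ab}$.
Each of $k_0$ and $k_n$ receives only one index, say $c$.
Place it in $E_{cc}$, and in the range of whichever of $P_c$, $Q_c$ is not yet defined on it.
Add to $\eta$ an arbitrary vector $\kappa\in\spn\{k_0,k_n\}$.
The result is a sharp seed.
Its profile is the basic profile plus $(\ip{\kappa}{w'\kappa})_{w'}$.

A letter has a nonzero off-diagonal entry between two of the $k$'s only if they are $k_{l-1}$ and $k_l$ and the letter is $w_l$, in which case the entry is $\frac12$.
Therefore, for words $w'$ of length at most $n$,
\begin{equation}\label{eq:triangular}
\ip{k_0}{w'k_n}=2^{-n}\ \text{ if }w'=w,\qquad \ip{k_0}{w'k_n}=0\ \text{ otherwise.}
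\end{equation}
Suppose a nonzero complex functional $c\mapsto\sum\gamma_{w'}c_{w'}$ vanishes on all sharp profiles.
Let $w$ be a longest word with $\gamma_w\neq0$.
The basic seed shows that $w$ is not empty.
The functional vanishes on $(\ip{\kappa}{w'\kappa})_{w'}$ for every $\kappa$, so polarization gives $\sum\gamma_{w'}\ip{k_0}{w'k_n}=0$.
This contradicts \eqref{eq:triangular}.
Hence the sharp profiles span $\CC^{\mathcal W}$ over $\CC$, and so they span $\mathbb T$ over $\mathbb R$.
Fix finitely many sharp seeds whose profiles form a basis of $\mathbb T$.

\emph{Softening.}
In each of these seeds, let $P^\circ_x$ act on $\alpha_a$ as $\frac12$ if $x\to a$ and as $0$ otherwise, and as $\frac1{13}$ on the orthogonal complement of all the $\alpha_a$.
Define $Q^\circ_y$ in the same way from the $\beta_b$.
For $0<t<1$, the POVMs $P^t=(1-t)P+tP^\circ$ and $Q^t=(1-t)Q+tQ^\circ$ make a soft seed.
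Every realization $J$ of it, in any interface, satisfies
\[
(X_xJ-JP^t_x)^*(X_xJ-JP^t_x)=P^t_x-(P^t_x)^2=O(t),
\]
and similarly for $Y$.
Moving $J$ through a word one letter at a time, we find that the state $\sigma$ of $J$ has $\tau(\sigma)$ within $O(\sqrt t)$ of the profile of the sharp seed.
The constant does not depend on the realization.
So for one sufficiently small $t$, the vectors $\tau(\sigma_1),\dots,\tau(\sigma_k)$ always form a basis of $\mathbb T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
For an interface $K$, let $\J(K)$ be the vector space of linear maps $J:E\to K$ such that $X_xJ\alpha_a=0$ whenever $x\not\to a$, and $Y_yJ\beta_b=0$ whenever $b\not\to y$.
The \emph{moment} of $J$ is the family $\mu(J)=(J^*X_xY_yJ)_{x,y}$.
It lies in the real vector space $\MM$ of all families $T=(T_{xy})$ of operators on $E$ such that
\begin{itemize}
\item $T_{xy}^*\alpha_a=0$ whenever $x\not\to a$, and $T_{xy}\beta_b=0$ whenever $b\not\to y$;
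\item the sums $T_{x\cdot}=\sum_yT_{xy}$ and $T_{\cdot y}=\sum_xT_{xy}$ are Hermitian.
\end{itemize}
The family $d=(P_xQ_y)$ also lies in $\MM$.

\emph{Step 1: every $T\in\MM$ near $d$ is a moment in some interface.}
We use the usual Gram construction (cf.\ \cite{NPA08}).
Consider tuples $(u,v)$ with one slot $u_x\in E$ for each $x$ and one slot $v_y\in E$ for each $y$, and the Hermitian form
\[
q_T(u,v)=\sum_x\ip{u_x}{T_{x\cdot}u_x}+\sum_y\ip{v_y}{T_{\cdot y}v_y}
+2\operatorname{Re}\sum_{x,y}\ip{u_x}{T_{xy}v_y}.
\]
Let $N$ be spanned by three kinds of tuples: $\alpha_a$ in a single slot $x$ with $x\not\to a$; $\beta_b$ in a single slot $y$ with $b\not\to y$; and $(e,\dots,e;-e,\dots,-e)$ for $e\in E$.
By the definition of $\MM$, the space $N$ lies in the radical of every $q_T$.
With $\bar u=\sum P_xu_x$ and $\bar v=\sum Q_yv_y$, we have
\[
q_d(u,v)=\sum_x\ip{u_x-\bar u}{P_x(u_x-\bar u)}+\sum_y\ip{v_y-\bar v}{Q_y(v_y-\bar v)}+\|\bar u+\bar v\|^2 .
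\]
Since the seed is soft, this vanishes only on $N$.
So $q_d$ is positive definite modulo $N$, and hence so is $q_T$ for all $T\in\MM$ near $d$.

For such $T$, let $K_T$ be the quotient by $N$ with the inner product $q_T$.
The images of the slots $x$ are mutually orthogonal.
Let $X_x$ project onto the image of slot $x$, and add the orthogonal complement of all these images to the range of $X_0$.
Define $Y$ likewise.
Let $Je$ be the class of $(e,\dots,e;0)$, which is also the class of $(0;e,\dots,e)$.
Then $X_xJe$ is the class of $e$ in slot $x$, and $Y_yJe$ is the class of $e$ in slot $y$.
Thus $J\in\J(K_T)$ and $\mu(J)=T$.

Choose such points $T_1,\dots,T_n$ whose convex hull has $d$ in its interior in $\MM$.
Put $K_0=\bigoplus_iK_{T_i}$.
There are then maps $J_i\in\J(K_0)$ with $\mu(J_i)=T_i$.

\emph{Step 2: $d$ stays interior under perturbation.}
The bipartite graph of the relation $a\to b$ is connected, and $\eta_{ab}\neq0$ on all its edges.
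So the only linear relation among the $\alpha_a$ and $\beta_b$ is $\sum\alpha_a=\sum\beta_b$.
Regard $J_i$ as a map into $K^\theta$.
Using the measurements of $K^\theta$, define
\begin{align*}
J_i^\theta\alpha_a&=\sum_{x:\,x\to a}X_x\Bigl(J_i\alpha_a+\tfrac12\sum_{a':\,x\not\to a'}J_i\alpha_{a'}\Bigr),\\
J_i^\theta\beta_b&=\sum_{y:\,b\to y}Y_y\Bigl(J_i\beta_b+\tfrac12\sum_{b':\,b'\not\to y}J_i\beta_{b'}\Bigr),
\end{align*}
and let $J_i^\theta=J_i$ on the orthogonal complement of these vectors.
Each $x$ has exactly two successors and each $y$ exactly two predecessors.
So both lines sum to $J_i\eta$, and $J_i^\theta$ is well defined.
It lies in $\J(K^\theta)$, depends continuously on $\theta$, and equals $J_i$ at $\theta=0$.
Hence, for small $\theta$, the point $d$ is interior to the convex hull of the $\mu(J_i^\theta)$.
Fix such a $\theta$, and write $K=K^\theta$.

\emph{Step 3: a positive definite solution.}
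Give $\J(K)$ any inner product.
The assignments $|J\rangle\langle J|\mapsto\mu(J)$ and $|J\rangle\langle J|\mapsto(J\eta)(J\eta)^*$ extend to real-linear maps $\mu$ and $\pi$ on the Hermitian operators on $\J(K)$.
If $\Lambda=\sum_l|J_l\rangle\langle J_l|$ has $\mu(\Lambda)=d$, then $\sum_lJ_l\otimes e_l$, with $(e_l)$ orthonormal, is a realization with state $\pi(\Lambda)$.
For small $\varepsilon>0$, the point $d-\varepsilon\mu(1)$ is a convex combination $\sum\lambda_i\mu(J_i^\theta)$.
So
\[
\Lambda=\varepsilon1+\sum_i\lambda_i|J_i^\theta\rangle\langle J_i^\theta|
\]
is positive definite and has $\mu(\Lambda)=d$.
In particular, the seed has a realization in $K$.

\emph{Step 4: null operators.}
For $\varphi\in K$, define $J_\varphi\in\J(K)$ by
\[
J_\varphi\alpha_a=\tfrac12\sum_{x:\,x\to a}X_x\varphi,\qquad
J_\varphi\beta_b=\tfrac12\sum_{y:\,b\to y}Y_y\varphi,
\]
and by zero on the orthogonal complement of these vectors.
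Both families sum to $\varphi$, so $J_\varphi$ is well defined and $J_\varphi\eta=\varphi$.
Every matrix entry of $\mu(J_\varphi)$ has the form $\ip{\varphi}{p\varphi}$, where $p$ is a polynomial of degree at most four in the $X_x$ and $Y_y$ that does not depend on $\varphi$.

Let $D=\sum_l\pm\varphi_l\varphi_l^*$ be null, and put $\Delta=\sum_l\pm|J_{\varphi_l}\rangle\langle J_{\varphi_l}|$ with the same signs.
Then $\mu(\Delta)=0$ and $\pi(\Delta)=D$.
For small $t>0$ the operator $\Lambda+t\Delta$ is positive.
So $\pi(\Lambda)$ and $\pi(\Lambda)+tD$ are both states of realizations, and $D$ lies in their span.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
For every $y$ choose $p(y)\in\{0,4\}$ with $(p(y),y)\notin R$.
For every $x$ choose $q(x)\in\{8,12\}$ with $(x,q(x))\notin R$.
These choices exist because two residues that differ by $4$ cannot both lie in $\{0,1,2,3\}$.
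Note also that $\{0,4\}\times\{8,12\}$ is disjoint from $R$.

Let $f_0,f_1$ be the standard basis of $\CC^2$, and let $h_0,h_1$ be its rotation by $\theta$.
On $K^\theta=K_0\otimes\CC^2$ put
\begin{align*}
X'_x&=X_x\otimes f_0f_0^*+\sum_{y:\,p(y)=x}Y_y\otimes f_1f_1^*,\\
Y'_y&=Y_y\otimes h_0h_0^*+\sum_{x:\,q(x)=y}X_x\otimes h_1h_1^* .
\end{align*}
At $\theta=0$, the subspace $K_0\otimes f_0$ is a direct summand isomorphic to $K_0$.

Let $\varphi$ be in the range of $Y_y$.
On $\varphi\otimes f_1$, the only possible outcome of $X'$ is $p(y)$, and the possible outcomes of $Y'$ lie in $\{y,8,12\}$.
So this vector is $R$-free.
Similarly, let $\varphi$ be in the range of $X_x$.
On $\varphi\otimes h_1$, the only possible outcome of $Y'$ is $q(x)$, and those of $X'$ lie in $\{x,0,4\}$.
So this vector is $R$-free too.
Together these vectors span $K_0\otimes f_1+K_0\otimes h_1$, which is all of $K^\theta$ when $0<\theta<\pi$.
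\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interface}]
Take the soft seeds of Lemma~\ref{lem:enough}, and let $K_0$ be the direct sum of the interfaces that Lemma~\ref{lem:stable} provides for them.
Apply Lemma~\ref{lem:perturb} to $K_0$, and let $K=K^\theta$ for a small $\theta>0$.
The $R$-free vectors span $K$.
By Lemma~\ref{lem:stable}, all the seeds have realizations in $K$, and the span of the states of realizations contains the null operators.
By Lemma~\ref{lem:enough}, it therefore contains every Hermitian operator.
By Lemma~\ref{lem:realize}, all these states enforce $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pentagon}]
Take the interface of Lemma~\ref{lem:interface} and a basis $(\varphi_z)$ of $R$-free vectors.
Then $\rho=\sum_z\varphi_z\varphi_z^*$ is positive definite.
Choose finitely many operators that enforce $R$ and span the Hermitian operators.
They have no common kernel, so their sum is positive definite.
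By Lemma~\ref{lem:absorb}, some $\rho^{\otimes m}$ enforces $R^{\vee m}$.

Purify $\rho^{\otimes m}$ by $\psi=(\sum_z\varphi_z\otimes e_z)^{\otimes m}$, with $(e_z)$ orthonormal.
Let $Z$ measure each purifying factor in the basis $(e_z)$.
It commutes with the product measurements $X$ and $Y$.
By Fact~\ref{fact:closure}(3), after enlarging the purifying space there are $A$ and $B$ that enforce $R^{\vee m}$ on $\psi$.
Then $Z,X,A,B,Y$ is a quantum model on the pentagon.

Suppose it has a global section, with values $(z_j)$, $(x_j)$ and $(y_j)$ at $Z$, $X$ and $Y$.
The contexts $\{Z,X\}$ and $\{Y,Z\}$ give $X_{x_j}\varphi_{z_j}\neq0$ and $Y_{y_j}\varphi_{z_j}\neq0$ for every $j$.
Hence $(x_j,y_j)\notin R$ for every $j$.
The other three contexts give $(x_j,y_j)\in R$ for some $j$, a contradiction.
The second statement follows from Fact~\ref{fact:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
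Let the cycle be $v_1,\dots,v_n$, and let $s$ be a section over $\{v_n,v_1\}$.
Form the graph whose vertices are the pairs $(i,o)$ with $o\in O_{v_i}$, and whose edges are the sections over $\{v_i,v_{i+1}\}$ for $1\leq i<n$.
Let $\Omega$ be the connected component of $(1,s(v_1))$, and put $\Pi_i=\sum_{(i,o)\in\Omega}P^{v_i}_o$.
No edge leaves $\Omega$, so $\Pi_i\psi=\Pi_i\Pi_{i+1}\psi=\Pi_{i+1}\psi$ for $i<n$.
Thus $\Pi_1\psi=\Pi_n\psi$, and $(1-\Pi_n)\Pi_1\psi=0$.
Since $s$ is possible, $(n,s(v_n))$ lies in $\Omega$.

Take a walk from $(1,s(v_1))$ to $(n,s(v_n))$.
Count each step as $+1$ if it increases $i$ and as $-1$ if it decreases $i$.
This gives an integer combination of sections over each $\{v_i,v_{i+1}\}$.
The marginals agree at $v_2,\dots,v_{n-1}$, and they equal $s(v_1)$ at $v_1$ and $s(v_n)$ at $v_n$.
Together with $s$, these combinations form the required family.

Now label outcomes by elements of a ring, and assign to each $v_i$ the combination of labels given by its marginal.
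In each context the coefficients sum to $1$.
So this assignment satisfies every linear equation that holds throughout the support of a context, and these equations are consistent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The pentagon carries a paradox by Theorem~\ref{thm:pentagon}, and it is the only complex whose graph is the $5$-cycle.
Any other graph on at most five vertices is either chordal, so that Fact~\ref{fact:chordal} applies, or contains an induced square.
For the square itself, Lemma~\ref{lem:hubs} applies.
Otherwise let $w$ be the fifth vertex.
If its neighbours form a clique, extend a global section of the square as in the proof of Fact~\ref{fact:chordal}.
If they do not, then $w$ is adjacent to two opposite vertices of the square.
The remaining three vertices do not form a triangle, so they induce a disjoint union of stars, and Lemma~\ref{lem:hubs} applies.
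\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squarefree}]
If the graph is chordal, use Fact~\ref{fact:chordal}.
Otherwise it has an induced cycle of length at least five, and Theorem~\ref{thm:pentagon} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
For $g\in\{0,1\}^4$, put $s(g)=1+g_1+g_2+g_3+g_4\bmod2$.
Every finite pattern of commutation and anticommutation is realized by Hermitian involutions, namely by tensor products of Pauli matrices.
Take such involutions $\omega_i$ and $t_i^g$, for $i\in\{1,2,3\}$ and all $g$, that commute except in the following cases.
\begin{enumerate}
\item[(a)] If $s(g)=1$, then $t_i^g$ anticommutes with $\omega_i$.
\item[(b)] If $g_4=h_4$ and $s(g)\neq s(h)$, let $k$ be the least index with $g_k\neq h_k$. Then $t_i^g$ anticommutes with $t_j^h$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{enumerate}
Put $\omega_4=\omega_1\omega_2\omega_3$.
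Define involutions $c^g_{ij}=c^g_{ji}$, one for each edge of $K_4$, by
\[
c^g_{ij}=t^g_k,\qquad c^g_{i4}=\omega_it^g_jt^g_k\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\]

We claim that, for each $i\in\{1,2,3,4\}$ and $o\in\{0,1\}$, the operator $\omega_i$ and the operators $c^g_{ij}$ with $g_i=o$ all commute.
For $i\leq3$, they are products of $\omega_i$ and of operators $t^g_j$ with $j\neq i$.
Rule (a) does not apply to these.
Rule (b) applies only if $k=i$, which is excluded because $g_i=h_i$.
For $i=4$, each $c^g_{j4}$ commutes with $\omega_4$, since its two factors $t$ contribute the same sign.
Now compare $c^g_{j4}$ with $c^h_{l4}$, where $g_4=h_4$.
Rule (a) contributes $(-1)^{s(g)+s(h)}$ if $j\neq l$, and $1$ if $j=l$.
Rule (b) contributes only if $s(g)\neq s(h)$.
It then contributes one sign for each ordered pair $(j',l')$ with $j'\neq j$, $l'\neq l$ and $\{j',l',k\}=\{1,2,3\}$.
There is one such pair if $j\neq l$, and there are zero or two if $j=l$.
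So the signs cancel, which proves the claim.

Multiplying out, and using (a) once in the last product, we get
\begin{equation}\label{eq:parity}
\prod_{j\neq i}c^g_{ij}=\omega_i\quad(i\leq3),\qquad
c^g_{14}c^g_{24}c^g_{34}=(-1)^{s(g)}\omega_4 .
\end{equation}
Let $M_i$ first measure $\omega_i$, with result $(-1)^o$, and then measure all the $c^g_{ij}$ with $g_i=o$.
By the claim, $M_i$ is a projective measurement.
Suppose four of these projections, one from each $M_i$, are pairwise non-orthogonal.
Let $(-1)^{g_i}$ be their values of $\omega_i$; this defines a particular $g$.
The $i$-th and $j$-th projections lie in eigenspaces of $c^g_{ij}$, and by non-orthogonality they have the same eigenvalue.
Multiply the values of the four equations \eqref{eq:parity}.
The left side is $1$, since each eigenvalue occurs twice.
The right side is $(-1)^{s(g)+g_1+\dots+g_4}=-1$, a contradiction.

For the second statement, take a maximally entangled vector on two copies of the space.
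Let Alice's measurements be $M_1,M_2,M_3$, and let Bob's be the transposes $M_3^{\mathsf T},M_4^{\mathsf T},M_1^{\mathsf T}$.
A pair of outcomes $\Pi$, $\Pi'^{\mathsf T}$ is possible iff $\Pi\Pi'\neq0$.
So a global section gives equal outcomes to $M_1$ and $M_1^{\mathsf T}$, and to $M_3$ and $M_3^{\mathsf T}$.
It therefore selects one projection from each $M_i$.
The six contexts
\[
\{M_i,M_j^{\mathsf T}\}\ \ (i\in\{1,2\},\ j\in\{3,4\}),\qquad \{M_2,M_1^{\mathsf T}\},\qquad\{M_3,M_4^{\mathsf T}\}
\]
make these projections pairwise non-orthogonal, which is impossible.
The context $\{M_3,M_1^{\mathsf T}\}$ was not used, so this is a paradox on both $K_{3,3}-e$ and $K_{3,3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trianglefree}]
(3) implies (1) by Theorems~\ref{thm:domino} and~\ref{thm:pentagon}, Lemma~\ref{lem:four} and Fact~\ref{fact:monotone}.

To see that (1) implies (2), suppose every block is an edge or a $K_{2,n}$, and take any quantum model.
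In each connected component, choose a possible outcome at one vertex and move outwards through the tree of blocks.
On reaching a new block, exactly one of its vertices has an outcome.
This outcome extends to the block, by no-signalling for an edge and by Lemma~\ref{lem:hubs} for $K_{2,n}$.
The result is a global section.

To see that (2) implies (3), suppose (3) fails, and let $H$ be a block that is not an edge.
A shortest odd cycle would be induced and of length at least five, so $H$ is bipartite.
A shortest cycle of $H$ is therefore a square.
Extend it to a maximal complete bipartite subgraph $H_0$ of $H$, whose two sides have at least two vertices each.
We show that $H_0=H$.

Suppose a vertex outside $H_0$ has two neighbours in $H_0$.
They lie on the same side, and by maximality that side also contains a non-neighbour.
These four vertices and two vertices of the other side induce $K_{3,3}-e$.
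So every outside vertex has at most one neighbour in $H_0$.

If $H_0\neq H$, then by $2$-connectivity there is a path $u,w_1,\dots,w_k,u'$ with $u\neq u'$ in $H_0$ and all $w_i$ outside, where $k\geq1$.
Take a shortest one.
Then $k\geq2$, the path $w_1,\dots,w_k$ is induced, and its only edges to $H_0$ are $uw_1$ and $w_ku'$.
If $u$ and $u'$ lie on the same side, a common neighbour in $H_0$ closes an induced cycle of length $k+3\geq5$.
If they lie on opposite sides, the edge $uu'$ closes an induced cycle of length $k+2$, so $k=2$.
This square and a square of $H_0$ through $uu'$ then induce a domino.
Both cases are excluded, so $H=H_0$.
As $H$ contains no $K_{3,3}$, it is a $K_{2,n}$, and (2) fails.
\end{proof}

\end{document}
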